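# Global Stability of Multicomponent Rectifying Columns, Stripping Columns and Countercurrent Cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary distillation columns with constant molar overflow are globally stable by a theorem of Rosenbrock, whose proof does not extend to three or more components. This paper settles the multicomponent problem for rectifying and stripping columns with constant relative volatilities. Every such column is shown to be globally exponentially stable, for any number of components and stages, any reflux and any holdups. The same conclusion is obtained for countercurrent cascades with two ordered inlet streams, and global stability follows for Langmuir adsorbers and desorbers with one clean inlet. All poles of these systems are real. Columns with arbitrary feeds and side draws are shown to be globally stable above a reflux threshold which is independent of the holdups. A ternary rectifier is presented as a case study.

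## I. Introduction

Cascades of equilibrium stages are the standard models of distillation, absorption, ion exchange and moving bed adsorption. They are designed from steady state calculations, on the understanding that the process will reach the calculated state from any initial loading. This cannot be taken for granted. Columns which separate azeotropic mixtures can have several steady states [1] and limit cycles [2]; see also the survey [3].

For binary mixtures with constant molar overflow, Rosenbrock [4] proved that the steady state is unique and globally stable. For multicomponent mixtures, the corresponding results concern a single stage; see Doherty and Perkins [5] and Rouchon and Creff [6]. The steady state equations for constant relative volatilities were analyzed by Underwood [7] and by Acrivos and Amundson [8], but these works do not treat the dynamics. Thermodynamic storage functions have been applied to columns in [9]. The abstract [10] records that a general multicomponent stability analysis was still lacking, and announces one for a column under pressure, temperature and level control.

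The binary argument works because raising the mole fraction on one stage can only raise it on the neighboring stages. With three components, the Jacobian has off-diagonal entries of both signs. To our knowledge, global stability has therefore remained open even for a ternary rectifier with constant relative volatilities.

In this paper, we prove global stability for all rectifying and stripping columns with constant relative volatilities, and for two-inlet cascades with ordered inlets. Two Lyapunov functions are used.

The first builds on Underwood's transformation [7], under which the steady profile of a section becomes a geometric progression. We show that this transformation turns the full *dynamics* into those of a column at total reflux. The transformed mole fractions can be negative, but they become positive in finite time, after which a relative entropy decreases. Relative entropy is a classical tool for reaction networks [11], and a mapping of driven systems onto equilibrium systems appears for lattice gases in [12].

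The second function is needed because the Underwood roots of a two-inlet cascade can be complex. It uses the characteristic roots of chromatography [13], [14], and is similar in form to the kinetic entropies of [15]. Its decay is derived from Abel's addition argument.

Section II describes the model and Section III states the results. Section IV contains the case study, and Section V lists the cases which are not covered. The proofs are collected in two appendices.

## II. Preliminaries and Notation

The components are numbered $0,\dots,n$, where $n\ge1$, and have volatilities $0<\alpha_0<\dots<\alpha_n$. Compositions belong to the simplex $\Delta=\{x\in\mathbb R^{n+1}:x\ge0,\ \sum_i x_i=1\}$. Inequalities, quotients and logarithms of vectors are taken componentwise, and $|\cdot|$ is the Euclidean norm. The vapor in equilibrium with a liquid $x$ has composition $K(x)$, where

$$K(x)_i=\frac{\alpha_ix_i}{S(x)},\qquad S(x)=\sum_i\alpha_ix_i. \tag{1}$$

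The map $K$ is a bi-Lipschitz bijection of $\Delta$.

Consider $N\ge2$ stages, numbered upwards, with compositions $x^j$ and $y^j=K(x^j)$. The material balances are

$$
\begin{aligned}
\frac{d}{dt}(m_jx^j+h_jy^j)&=J^{j-1}-J^j+f^j-\ell_jx^j-v_jy^j,\\
J^j&=V_jy^j-L_jx^{j+1}\quad(1\le j<N),
\end{aligned}\tag{2}
$$

with $J^0=J^N=0$. Here, $m_j>0$ and $h_j\ge0$ are the liquid and vapor holdups, $V_j,L_j>0$ are the internal flows, $f^j\ge0$ is a vector of feed rates, and $\ell_j,v_j\ge0$ are the liquid and vapor draws. All of these are constant.

We assume throughout that the total flows balance on each stage, so that the entries of the right side of (2) sum to zero. We also assume that every component is fed; i.e., $\sum_jf^j>0$. Hence at least one draw is positive. The set $\Delta^N$ is then forward invariant; see Lemma 2.

**Definition 1.** The system (2) is *single-section* if $V_j=V$ and $L_j=L$ for all $j$, and there are no feeds or draws for $1<j<N$. It is a *rectifying column* if in addition $f^N=0$, and a *stripping column* if in addition $f^1=0$.

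This definition includes partial reboilers, partial condensers and total condensers. For example, a total condenser is a top stage with $v_N=h_N=0$.

**Definition 2.** A *two-inlet cascade* is a single-section system of the form

$$\frac{d}{dt}(m_jx^j+h_jy^j)=L(x^{j+1}-x^j)+V(y^{j-1}-y^j), \tag{3}$$

for $1\le j\le N$, where $x^0,x^{N+1}\in\Delta$ are fixed and $y^0=K(x^0)$.

**Definition 3.** The system is *globally exponentially stable* (GES) if there are a steady state $\bar x$ and constants $C,\gamma>0$ such that $|x(t)-\bar x|\le Ce^{-\gamma t}|x(0)-\bar x|$ for all $x(0)\in\Delta^N$ and $t\ge0$. In particular, the steady state is unique.

With each $x\in\mathbb R^{n+1}$ we associate the polynomial

$$p_x(\theta)=\sum_ix_i\prod_{l\ne i}(1-\theta/\alpha_l). \tag{4}$$

The map $x\mapsto p_x$ is a linear isomorphism onto the polynomials of degree at most $n$. Also, $p_x(0)=\sum_ix_i$, and the coefficient of $\theta^n$ is $(-1)^nS(x)/\prod_i\alpha_i$. Since $p_x(\alpha_i)$ has the sign of $(-1)^ix_i$, for $x\in\Delta$ we can write

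$$p_x(\theta)=\prod_{k=1}^n\Big(1-\frac{\theta}{\theta_k(x)}\Big),\qquad \alpha_{k-1}\le\theta_k(x)\le\alpha_k. \tag{5}$$

The inequalities are strict if $x>0$. Conversely, every choice of zeros in these intervals defines a point of $\Delta$.

## III. Main Results

Our first result places no restriction on the parameters of the column.

**Theorem 1.** *Every rectifying column and every stripping column is GES.*

This theorem and the results which follow are proved in Appendix B.

For a two-inlet cascade, we will use the conditions

$$\theta_k(x^0)>\theta_k(x^{N+1}),\qquad k=1,\dots,n, \tag{6}$$

and

$$\theta_k(x^0)<\theta_k(x^{N+1}),\qquad k=1,\dots,n. \tag{7}$$

The inlets are called *ordered* if either condition holds. This property does not involve the flows, the holdups or the number of stages.

**Theorem 2.** *Every two-inlet cascade with ordered inlets is GES.*

**Corollary 1.** *Suppose that one inlet of a two-inlet cascade is the pure component $0$ or the pure component $n$. Then the cascade is GES.*

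Now consider a fluid with solute concentrations $c\in\mathbb R^n_+$ which moves against an adsorbent with the Langmuir isotherm

$$\Gamma(c)_i=\frac{\alpha_ic_i}{1+\sum_lb_lc_l},\qquad b_i>0,\quad 0<\alpha_1<\dots<\alpha_n.$$

The stage balances are

$$\frac{d}{dt}\big(m_jc^j+h_j\Gamma(c^j)\big)=L(c^{j+1}-c^j)+V\big(\Gamma(c^{j-1})-\Gamma(c^j)\big). \tag{8}$$

The next corollary covers both adsorption onto a clean solid and desorption into a clean fluid.

**Corollary 2.** *Suppose that one of $c^0,c^{N+1}$ is zero and the other is positive. Then (8) has exactly one nonnegative steady state. It is exponentially stable and attracts every solution with nonnegative initial data.*

The following theorem describes the response to small disturbances. By the time constants we mean the negative reciprocals of the poles, listed in increasing order.

**Theorem 3.** *Under the hypotheses of Theorem 1 or Theorem 2, the linearization at the steady state is diagonalizable and its poles are real and negative. Each time constant is a nondecreasing function of each holdup.*

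Finally, we allow feeds and draws on any stage. Adding the same amount $R$ to all internal flows preserves the flow balance, and corresponds to raising the boilup and the reflux.

**Theorem 4.** *Fix the volatilities, flows, feeds and draws in (2). There is an $R_0$, independent of the holdups, such that the system with flows $V_j+R$ and $L_j+R$ is GES for every $R\ge R_0$.*

## IV. Case Study: A Ternary Rectifier

We illustrate the transformation behind Theorem 1. Let $\alpha=(2,4,6)$, $N=3$, $V=16$ and $L=5$. Stage 3 is a total condenser with $\ell_3=11$. Stage 1 is a reboiler with any draw $\ell_1>0$, with $v_1=0$, and with feed $f^1=(3,3,5)+\ell_1\bar x^1$, where

$$\bar x^1=\frac{(603,234,235)}{1072},\quad \bar x^2=\frac{(18,9,10)}{37},\quad \bar x^3=\frac{(3,3,5)}{11}.$$

These compositions form a steady state with net upward flux $\bar J=(3,3,5)$. Underwood's equation $\sum_i\alpha_i\bar J_i/(\alpha_i-\varphi)=V$ has the roots $1,3,5$. The change of coordinates (15) in Appendix A is then $\xi=Ux$, with

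$$U=\frac1{64}\begin{bmatrix}75&50&45\\-10&20&10\\-1&-6&9\end{bmatrix}.$$

The transformed steady compositions are proportional to

$$(16875,250,27),\qquad(1125,50,9),\qquad(75,10,3).$$

Up to normalization, each is obtained from the one before by componentwise multiplication by $(1,3,5)$. Thus a column with reflux ratio $5/11$ has become a column at total reflux with volatilities $1,3,5$.

Note that $U$ does not preserve $\Delta$. A stage filled with component $0$ has $\xi=(75,-10,-1)/64$, at which the relative entropy is undefined. Lemma 1 shows that all transformed coordinates become positive in finite time. The function (18) then decreases to zero, whatever the holdups.

## V. Conclusion

Rosenbrock's stability theorem has been extended to rectifying and stripping columns with any number of components of constant relative volatility, and to cascades with ordered inlets. For columns with an interior feed, our result is limited to sufficiently high reflux. We make no claim for such columns at lower reflux, or for two-inlet cascades with unordered inlets.

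## Appendix A

This appendix contains four lemmas and a stability criterion, Theorem 5, which is stated in terms of a steady state.

We first consider the scalar linear version of (2),

$$
\begin{aligned}
\frac d{dt}\big[(m_j+h_j\beta_j)\zeta_j\big]&=F_{j-1}-F_j+g_j-(\ell_j+v_j\beta_j)\zeta_j,\\
F_j&=V_j\beta_j\zeta_j-L_j\zeta_{j+1},\qquad F_0=F_N=0.
\end{aligned}\tag{9}
$$

**Lemma 1.** *Let the continuous functions $\beta_j(t)$ lie between two positive constants, and let $g\ge0$ be constant and nonzero. Then (9) preserves nonnegativity. Moreover, there is a $\delta>0$, depending on the $\beta_j$ only through their bounds, such that every solution, of any initial sign, satisfies $\zeta_j(t)>\delta$ for all $j$ and all large $t$.*

*Proof.* The variables $w_j=(m_j+h_j\beta_j)\zeta_j$ satisfy $\dot w=A(t)w+g$. We have $A(t)\ge A_0$ entrywise, for a constant irreducible matrix $A_0$ with nonnegative off-diagonal entries. Hence the transition matrix satisfies $\Phi(t,s)\ge e^{A_0(t-s)}>0$ for $t>s$, which proves the first statement.

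The column sums of $A(t)$ are nonpositive, and the sum for a stage with a draw is bounded away from zero. Together with the lower bound on $\Phi$, this shows that all column sums of $\Phi(s+1,s)$ are at most a fixed number below one. Thus $\Phi(t,0)w(0)\to0$. For $t\ge1$, the forced response is at least $\int_0^1e^{A_0\tau}g\,d\tau>0$. ∎

**Lemma 2.** *The system (2) defines a smooth semiflow on $\Delta^N$. It has a steady state, and every steady state is positive.*

*Proof.* The map $x\mapsto w=mx+hK(x)$ is a diffeomorphism of $\Delta$ onto $(m+h)\Delta$. Indeed, for $h>0$ its inverse is $x_i=w_i/(m+h\alpha_i/s)$, where $s>0$ is the unique, simple solution of $\sum_ix_i=1$. Summing the relations $w_i=(m+h\alpha_i/s)x_i$ confirms that $s=S(x)$.

Component $i$ satisfies (9) with $\beta_j=\alpha_i/S(x^j)$ and $g_j=f^j_i$. Lemma 1 therefore gives invariance of $\Delta^N$ and positivity of steady states. A steady state exists by Brouwer's theorem. ∎

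**Lemma 3.** *Let $\Omega\subset\Delta^N$ be a neighborhood of a steady state $\bar x$ in which every solution eventually remains. Suppose that a $C^1$ function $H$ satisfies*

$$c_1|x-\bar x|^2\le H\le c_2|x-\bar x|^2,\qquad \dot H\le-c_3|x-\bar x|^2$$

*on $\Omega$, with $c_1,c_2,c_3>0$. Then the system is GES.*

*Proof.* The inequalities give local exponential stability and convergence of every solution. By compactness, all solutions enter a small invariant neighborhood of $\bar x$ within a common time. Gronwall's inequality gives the required bound up to that time. ∎

For the rest of this appendix the system is single-section. Let

$$a(\theta)=\prod_i(1-\theta/\alpha_i),\qquad q_x(\theta)=\theta p_x(\theta)/S(x).$$

Since $p_x=a\sum_i\alpha_ix_i/(\alpha_i-\theta)$, we obtain

$$p_{K(x)}=a+q_x. \tag{10}$$

This identity holds whenever $S(x)\ne0$, regardless of the signs of the $x_i$. For $x,z\in\Delta$, define

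$$\Lambda_{x,z}=Lp_z-Vq_x=Va-p_{VK(x)-Lz}. \tag{11}$$

These polynomials all have degree $n+1$, constant term $L$, and the same leading coefficient as $Va$. By (5), they are positive on $(-\infty,0]$.

At a steady state, the fluxes $J^1,\dots,J^{N-1}$ have a common value $\bar J$. Hence

$$\Lambda:=Va-p_{\bar J}=\Lambda_{\bar x^j,\bar x^{j+1}}$$

does not depend on $j$. Its zeros are the Underwood roots.

We will also use the following consequence of (5). On an interval which contains $\theta_k(x)$ and no $\theta_l(x)$ with $l\ne k$,

$$\operatorname{sgn}p_x(\theta)=(-1)^{k-1}\operatorname{sgn}(\theta_k(x)-\theta). \tag{12}$$

The next lemma is an instance of Abel's addition theorem.

**Lemma 4.** *Let $x,z\in\Delta$, and suppose that the closed intervals with endpoints $\theta_k(x),\theta_k(z)$ are nondegenerate and pairwise disjoint. Then on the $k$th interval, $\Lambda_{x,z}$ is nonzero and has the sign of $(-1)^{k-1}(\theta_k(z)-\theta_k(x))$. Also, for every polynomial $r$ of degree at most $n-1$,*

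$$\sum_{k=1}^n\int_{\theta_k(x)}^{\theta_k(z)}\frac{r}{\Lambda_{x,z}}\,d\theta=\int_{-\infty}^0\frac{r}{\Lambda_{x,z}}\,d\theta. \tag{13}$$

*Proof.* The sign follows from (11) and (12).

For $\tau>0$, let $P_\tau=Lp_z+\tau q_x$. By (12), this polynomial changes sign in each of the $n$ intervals. It also changes sign on $(-\infty,0)$, since $P_\tau(0)=L$ and $P_\tau(-\infty)=-\infty$. It therefore has $n+1$ simple zeros $s_0<0<s_1<\dots<s_n$. As $\tau$ runs from $0$ to $\infty$, the zero $s_0$ moves from $-\infty$ to $0$, and $s_k$ moves from $\theta_k(z)$ to $\theta_k(x)$.

At each zero, $\Lambda_{x,z}=-(\tau+V)q_x$ and $ds_k/d\tau=-q_x/P_\tau'$. Hence

$$\sum_{k=0}^n\frac{r(s_k)}{\Lambda_{x,z}(s_k)}\frac{ds_k}{d\tau}=\frac1{\tau+V}\sum_{k=0}^n\frac{r(s_k)}{P_\tau'(s_k)}=0,$$

because the residues of $r/P_\tau=O(\theta^{-2})$ sum to zero. Integrating with respect to $\tau$ gives (13). ∎

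We now state the stability criterion. It uses the condition

$$(-1)^k\Lambda(\theta_k(\bar x^j))>0,\qquad k=1,\dots,n. \tag{14}$$

**Theorem 5.** *Suppose that a steady state of a single-section system satisfies (14) on some stage $j$. Then (14) holds on every stage, and the system is GES.*

*Proof.* We have $\Lambda(0)>0$, and $\Lambda$ has sign $(-1)^{n+1}$ at $+\infty$. Thus (14) implies that $\Lambda=L\prod_i(1-\theta/\varphi_i)$, where

$$0<\varphi_0<\theta_1(\bar x^j)<\varphi_1<\dots<\theta_n(\bar x^j)<\varphi_n.$$

The leading coefficient of $\Lambda$ gives $\prod_i\varphi_i=\kappa\prod_i\alpha_i$, where $\kappa=L/V$.

Define an invertible linear map $\xi=Ux$ by

$$p_x(\theta)=\sum_i\xi_i\prod_{l\ne i}(1-\theta/\varphi_l). \tag{15}$$

Comparing constant and leading coefficients shows that $\sum_i\xi_i=\sum_ix_i$ and $\sum_i\varphi_i\xi_i=\kappa S(x)$. For $x\in\Delta$, we have $Ux>0$ exactly when the $\theta_k(x)$ strictly interlace the $\varphi_i$.

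Let $\tilde K$ be the map (1) with $\varphi$ in place of $\alpha$. By (10) for the volatilities $\varphi$, the polynomial whose coordinates in (15) are $L\tilde K(Ux)$ equals $\Lambda+Vq_x$. By (10) for the volatilities $\alpha$, this is $p_{VK(x)-\bar J}$. Therefore

$$U\big(VK(x)-\bar J\big)=L\tilde K(Ux),\qquad x\in\Delta. \tag{16}$$

Put $\xi^j=Ux^j$ and $\eta^j=\tilde K(\xi^j)$, so that $\kappa\eta^j_i=\varphi_i\xi^j_i/S(x^j)$. At the steady state, (16) gives $\bar\xi^{j+1}=\bar\eta^j$. The sign of $\bar\xi_i^j$ is thus independent of $j$. It follows that all $\bar\xi^j$ and $\bar\eta^j$ are positive, and that (14) holds on every stage.

Subtracting the steady state equations from (2) and applying $U$, we obtain

$$
\begin{aligned}
\frac d{dt}(m_j\xi^j+\kappa h_j\eta^j)&=\tilde J^{j-1}-\tilde J^j+\ell_j(\bar\xi^j-\xi^j)+\kappa v_j(\bar\eta^j-\eta^j),\\
\tilde J^j&=L(\eta^j-\xi^{j+1}),\qquad\tilde J^0=\tilde J^N=0.
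\end{aligned}\tag{17}
$$

Component $i$ of (17) has the form (9), with $\beta_j=\varphi_i/S(x^j)$ and $g_j=\ell_j\bar\xi_i^j+\kappa v_j\bar\eta_i^j$. Here $S(x^j)\in[\alpha_0,\alpha_n]$, even if $\xi^j$ has negative entries. By Lemma 1, every solution eventually remains in

$$\Omega=\{x\in\Delta^N:Ux^j>0\text{ for all }j\}.$$

For positive $b,b'\in\Delta$, write

$$D(b,b')=\langle b,\log(b/b')\rangle,\qquad d(b,b')=\langle b-b',\log(b/b')\rangle.$$

We use the standard bounds

$$\tfrac12|b-b'|^2\le D(b,b')\le\frac{|b-b'|^2}{\min_ib_i'},\qquad d(b,b')\ge|b-b'|^2.$$

On $\Omega$, define

$$H=\sum_j\big[m_jD(\xi^j,\bar\xi^j)+\kappa h_jD(\eta^j,\bar\eta^j)\big]. \tag{18}$$

This function is comparable to $|x-\bar x|^2$.

The vectors $u^j=\log(\xi^j/\bar\xi^j)$ and $\log(\eta^j/\bar\eta^j)$ differ by a multiple of $(1,\dots,1)$. Hence $\dot H$ is the sum over $j$ of the inner products of $u^j$ with the right side of (17). Since $\bar\eta^j=\bar\xi^{j+1}$, summation by parts gives

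$$\dot H=-L\sum_{j<N}d(\eta^j,\xi^{j+1})-\sum_j\big[\ell_jd(\xi^j,\bar\xi^j)+\kappa v_jd(\eta^j,\bar\eta^j)\big].$$

The map $\tilde K$ is bi-Lipschitz on $\Delta$. The second sum therefore controls $|\xi^j-\bar\xi^j|^2$ on a stage with a draw, and the first sum carries this bound from each stage to its neighbors. Thus $\dot H\le-c|x-\bar x|^2$ for some $c>0$, and Lemma 3 applies. ∎

## Appendix B

We now prove the results of Section III. In each proof, $\bar x$ is a steady state provided by Lemma 2.

*Proof of Theorem 1.* For a rectifying column, the balance on stage $N$ gives $\bar J=\ell_N\bar x^N+v_N\bar y^N$ and $V-v_N=L+\ell_N$. By (10),

$$\Lambda=(L+\ell_N)a-\ell_Np_{\bar x^N}-v_Nq_{\bar x^N}.$$

The last two terms vanish at $\theta_k(\bar x^N)$. This point lies in $(\alpha_{k-1},\alpha_k)$, where $a$ has sign $(-1)^k$. Hence (14) holds for $j=N$.

For a stripping column, $\bar J=-\ell_1\bar x^1-v_1\bar y^1$, and so

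$$\Lambda=(V+v_1)a+\ell_1p_{\bar x^1}+v_1q_{\bar x^1}.$$

Hence (14) holds for $j=1$. In both cases, Theorem 5 applies. ∎

*Proof of Theorem 2.* Write $p_j=p_{x^j}$, $q_j=q_{x^j}$, $\theta_k^j=\theta_k(x^j)$ and $\Lambda_j=\Lambda_{x^j,x^{j+1}}$. Bars denote steady state values, with $\bar x^0=x^0$ and $\bar x^{N+1}=x^{N+1}$. By (10), the system (3) is equivalent to

$$\frac d{dt}(m_jp_j+h_jq_j)=\Lambda_j-\Lambda_{j-1},\qquad1\le j\le N. \tag{19}$$

At the steady state, $\Lambda_j=\Lambda$ for $0\le j\le N$.

Let $I_k\subset[\alpha_{k-1},\alpha_k]$ be the closed interval with endpoints $\theta_k^0$ and $\theta_k^{N+1}$. These intervals are disjoint. Indeed, under (6) or (7), a common point of $I_k$ and $I_{k+1}$ would be $\alpha_k$, and it would be a zero of both $p_0$ and $p_{N+1}$. Component $k$ would then be absent from both inlets.

*Claim 1.* Let $I_k'\subset(0,\infty)$ be disjoint compact intervals which contain the $I_k$ in their interiors. Then every solution eventually satisfies $\theta_k^j\in I_k'$ for all $j,k$. Consequently, $\bar\theta_k^j\in I_k$.

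To see this, let $\theta$ be an endpoint of $I_k'$. By (12), $p_0(\theta)$ and $p_{N+1}(\theta)$ have a common nonzero sign $\sigma$. The numbers $\zeta_j=\sigma p_j(\theta)$ satisfy (9) with $\beta_j=\theta/S(x^j)$ and with positive sources $g_1=\sigma Vq_0(\theta)$ and $g_N=\sigma Lp_{N+1}(\theta)$. By Lemma 1, $p_j(\theta)$ eventually has sign $\sigma$. The two endpoints of $I_k'$ carry opposite signs, so $p_j$ has a zero in each $I_k'$. Applying this to $\bar x$ and shrinking the $I_k'$ completes the proof of the claim.

*Claim 2.* On $I_k$, the function $(-1)^k\Lambda$ is positive under (6) and negative under (7).

Iterating $L\bar p_{j+1}=V\theta\bar p_j/S(\bar x^j)+\Lambda$ gives

$$p_{N+1}=A(\theta)p_0+B(\theta)\Lambda,$$

where $A(\theta),B(\theta)>0$ for $\theta>0$. Under (6), (12) shows that $(-1)^kp_{N+1}\ge0\ge(-1)^kp_0$ on $I_k$, and the two do not vanish together. Under (7), the inequalities are reversed. This proves the claim.

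If (6) holds, the two claims give (14), and Theorem 5 applies.

Now suppose that (7) holds. Choose the $I_k'$ so small that $(-1)^{k-1}\Lambda>0$ on $I_k'$. Let

$$\mathcal B=\{x\in\Delta:\theta_k(x)\in I_k'\text{ for all }k\},\qquad\Omega=\mathcal B^N.$$

On $\Omega$ the zeros are simple and depend smoothly on $x$. Define

$$H=\sum_{j=1}^N\sum_{k=1}^n\int_{\bar\theta_k^j}^{\theta_k^j}\frac{m_jp_j+h_jq_j}{\theta\Lambda}\,d\theta. \tag{20}$$

By (5) and (12), each integrand equals $\theta_k^j-\theta$ times a function which lies between two positive constants. Hence $H$ is comparable to $\sum_{j,k}(\theta_k^j-\bar\theta_k^j)^2$, and so to $|x-\bar x|^2$.

The polynomials $\Lambda_j$ and $\Lambda$ have the same constant and leading coefficients. Thus $r_j=(\Lambda_j-\Lambda)/\theta$ is a polynomial of degree at most $n-1$. The integrands in (20) vanish at their upper limits, so (19) gives

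$$\dot H=\sum_{j=1}^N\sum_k\int_{\bar\theta_k^j}^{\theta_k^j}\frac{r_j-r_{j-1}}{\Lambda}\,d\theta.$$

Since the inlets are fixed, summation by parts yields $\dot H=\sum_{j=0}^NT_j$, where

$$T_j=\sum_k\int_{\bar\theta_k^j}^{\bar\theta_k^{j+1}}\frac{r_j}{\Lambda}\,d\theta-\sum_k\int_{\theta_k^j}^{\theta_k^{j+1}}\frac{r_j}{\Lambda}\,d\theta.$$

We have $\bar\theta_k^j\ne\bar\theta_k^{j+1}$, since a common zero of $\bar p_j$ and $\bar p_{j+1}$ would be a zero of $\Lambda$. By Lemma 4, the first sum therefore equals $\int_{-\infty}^0r_j/\Lambda\,d\theta$.

Suppose for the moment that $\theta_k^j\ne\theta_k^{j+1}$ for all $k$. Lemma 4, applied to $x^j$ and $x^{j+1}$, gives

$$0=\int_{-\infty}^0\frac{r_j}{\Lambda_j}\,d\theta-\sum_k\int_{\theta_k^j}^{\theta_k^{j+1}}\frac{r_j}{\Lambda_j}\,d\theta.$$

Subtracting this identity from $T_j$, we obtain

$$T_j=\int_{-\infty}^0\frac{\theta r_j^2}{\Lambda\Lambda_j}\,d\theta-\sum_k\int_{\theta_k^j}^{\theta_k^{j+1}}\frac{\theta r_j^2}{\Lambda\Lambda_j}\,d\theta.$$

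On the $k$th interval, $\Lambda\Lambda_j$ has the sign of $\theta_k^{j+1}-\theta_k^j$, by Lemma 4. Every integral in the sum is thus nonnegative. Since $\Lambda\Lambda_j>0$ on $(-\infty,0]$, it follows that

$$T_j\le-\int_{-1}^0\frac{|\theta|r_j^2}{\Lambda\Lambda_j}\,d\theta\le-c\|\Lambda_j-\Lambda\|^2.$$

Here, $\|\cdot\|$ is any fixed norm on the polynomials of degree at most $n+1$, and $c>0$ is uniform on $\Omega$. Pairs with distinct zeros are dense in $\mathcal B\times\mathcal B$, so the bound holds throughout $\Omega$ by continuity.

By (11), $\|\Lambda_j-\Lambda\|$ is comparable to

$$\big|L(x^{j+1}-\bar x^{j+1})-V\big(K(x^j)-K(\bar x^j)\big)\big|.$$

Since $x^0=\bar x^0$, induction on $j$ gives $|x-\bar x|\le C\sum_j\|\Lambda_j-\Lambda\|$. Hence $\dot H\le-c'|x-\bar x|^2$ for some $c'>0$. Claim 1 and Lemma 3 complete the proof. ∎

*Proof of Corollary 1.* The pure component $0$ has $\theta_k=\alpha_k$. The other inlet must contain components $1,\dots,n$, so its polynomial does not vanish at $\alpha_1,\dots,\alpha_n$. Its zeros therefore satisfy $\theta_k<\alpha_k$. Similarly, the pure component $n$ has $\theta_k=\alpha_{k-1}$, and then the other inlet has $\theta_k>\alpha_{k-1}$. In each case the inlets are ordered. ∎

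*Proof of Corollary 2.* We add a dummy component, as in [13]. Given a bounded set of initial states, choose $\alpha_0\in(0,\alpha_1)$ and put

$$x_i=\rho_ic_i,\quad\rho_i=\frac{\alpha_0b_i}{\alpha_i-\alpha_0}\quad(1\le i\le n),\qquad x_0=1-\sum_{i\ge1}x_i.$$

For small $\alpha_0$, the inlets and these initial states are mapped into $\Delta$. We have $S(x)=\alpha_0(1+\sum_ib_ic_i)$, and so $\alpha_0K(x)_i=\rho_i\Gamma(c)_i$ for $i\ge1$.

Thus (8) becomes (3), with $V$ and $h_j$ replaced by $\alpha_0V$ and $\alpha_0h_j$. The clean inlet becomes the pure component $0$, and Corollary 1 applies. Since the bounded set is arbitrary, the result follows. ∎

*Proof of Theorem 3.* Let $Z$ be the space of vectors whose entries sum to zero. For $e,e'\in Z$, define

$$g_j(e,e')=-\sum_k\frac{p_e(\theta)p_{e'}(\theta)}{\theta\,\Lambda(\theta)\,\partial_\theta\bar p_j(\theta)}\bigg|_{\theta=\bar\theta_k^j}.$$

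The numbers $p_e(\bar\theta_k^j)$ are coordinates on $Z$. By Theorem 5 and Claims 1 and 2, the numbers $(-1)^k\Lambda(\bar\theta_k^j)$ have the same nonzero sign for all $j,k$. Also, $\partial_\theta\bar p_j(\bar\theta_k^j)$ has sign $(-1)^k$. Hence there is a common sign $\sigma$ such that $\sigma g_j(e,e')=\langle G_je,e'\rangle$, with $G_j$ symmetric and positive definite on $Z$.

Let $K_j$ be the derivative of $K$ at $\bar x^j$. Differentiating (10) gives

$$p_{K_je}=\bar q_j\Big(\frac{p_e}{\bar p_j}-\frac{S(e)}{S(\bar x^j)}\Big). \tag{21}$$

Thus $K_j$ multiplies the $k$th coordinate by $\bar\theta_k^j/S(\bar x^j)>0$. It follows that $K_jG_j^{-1}$ is symmetric and positive definite.

The function $p_ep_{e'}/(\theta\Lambda\bar p_j)$ is regular at zero and is $O(\theta^{-2})$ at infinity. Therefore $g_j(e,e')$ is the sum of its residues at the zeros of $\Lambda$. For $e^+=(V/L)K_je$, (21) gives

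$$\frac{p_{e^+}}{\bar p_{j+1}}=\Big(1-\frac{\Lambda}{L\bar p_{j+1}}\Big)\Big(\frac{p_e}{\bar p_j}-\frac{S(e)}{S(\bar x^j)}\Big).$$

Multiply by $p_{e'}/(\theta\Lambda)$ and sum the residues at the zeros of $\Lambda$. The term containing the factor $\Lambda$ contributes nothing, and the residues of $p_{e'}/(\theta\Lambda)$ sum to zero. Hence $g_{j+1}(e^+,e')=g_j(e,e')$; i.e.,

$$VK_jG_j^{-1}=LG_{j+1}^{-1}.$$

In the variables $u^j=G_j(x^j-\bar x^j)$, the linearized flux is therefore $LG_{j+1}^{-1}(u^j-u^{j+1})$. The linearization of (2) becomes $\mathcal M\dot u=-\mathcal Qu$, where $\mathcal M$ and $\mathcal Q$ are symmetric and

$$
\begin{aligned}
\langle u,\mathcal Mu\rangle&=\sum_j\langle u^j,(m_jI+h_jK_j)G_j^{-1}u^j\rangle,\\
\langle u,\mathcal Qu\rangle&=L\sum_{j<N}\langle u^j-u^{j+1},G_{j+1}^{-1}(u^j-u^{j+1})\rangle+\sum_j\langle u^j,(\ell_jI+v_jK_j)G_j^{-1}u^j\rangle.
\end{aligned}
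$$

Both forms are positive definite, which proves the first statement. The steady state and $\mathcal Q$ do not depend on the holdups, while $\mathcal M$ is nondecreasing in each of them. The second statement follows from the Courant–Fischer theorem. ∎

*Proof of Theorem 4.* Let $V_j,L_j$ now denote the increased flows, and take $R$ so large that they are at most $2R$. The positive constants $c,C,\delta$ below are independent of $R$ and of the holdups.

The maps $K$ and $K^{-1}$ change each coordinate by a factor of at most $\alpha_n/\alpha_0$. This gives the following property for large $R$.

(P) If $|x^{j+1}-y^j|\le CR^{-1/2}$ for all $j$, and each component has mole fraction at least $c$ on some stage, then $x_i^j\ge\delta$ for all $i,j$.

At a steady state, each $\bar J^j$ is a sum of feeds and draws. Hence $\bar J^j=O(1)$ and $\bar x^{j+1}-\bar y^j=O(1/R)$. Each component is withdrawn at its total feed rate, so (P) bounds $\bar x$ uniformly away from zero.

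For $x>0$, let

$$H=\sum_j\big[m_jD(x^j,\bar x^j)+h_jD(y^j,\bar y^j)\big],\qquad u^j=\log(x^j/\bar x^j).$$

As in Theorem 5, $\dot H$ is the sum of the inner products of $u^j$ with the right side of (2). In particular, $\dot H$ does not depend on the holdups. After summation by parts, the flux $J^j$ contributes

$$\Big\langle J^j,\log\frac{L_jx^{j+1}}{V_jy^j}\Big\rangle+\Big\langle J^j,\log\frac{V_j\bar y^j}{L_j\bar x^{j+1}}\Big\rangle-(V_j-L_j)\log\frac{S(x^j)}{S(\bar x^j)}.$$

The first term is at most $-|J^j|^2/(2R)$. The second is $O(R)\cdot O(1/R)$, and the third is bounded. The draw terms are bounded above. Therefore

$$\dot H\le C+\sum_j\langle f^j,\log x^j\rangle-\frac1{2R}\sum_j|J^j|^2.$$

If $\dot H\ge-1$, this inequality gives the hypotheses of (P). Hence $\dot H<-1$ unless all $x_i^j\ge\delta$.

Now suppose that all $x_i^j\ge\delta$. Put $\varepsilon=|x-\bar x|$ and

$$e^j=(y^j-\bar y^j)-(x^{j+1}-\bar x^{j+1}).$$

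Then $J^j-\bar J^j=Re^j+O(\varepsilon)$. The vector $x^{j+1}+e^j=y^j+O(1/R)$ lies in $\Delta$ and is bounded away from zero for large $R$. Since $\bar x^{j+1}-\bar y^j=O(1/R)$,

$$\log\frac{x^{j+1}}{\bar x^{j+1}}-\log\frac{y^j}{\bar y^j}=-\log\frac{x^{j+1}+e^j}{x^{j+1}}+O(\varepsilon/R).$$

Let $s$ be a stage with a draw. Subtracting the steady state equations before summing by parts, we obtain

$$
\begin{aligned}
\dot H&\le\sum_j\big(-R|e^j|^2+C\varepsilon|e^j|\big)+\frac{C\varepsilon^2}R-c|x^s-\bar x^s|^2\\
&\le-\frac R2\sum_j|e^j|^2-c|x^s-\bar x^s|^2+\frac{C'\varepsilon^2}R.
\end{aligned}
$$

Since $K$ is bi-Lipschitz, $\varepsilon\le C\big(|x^s-\bar x^s|+\sum_j|e^j|\big)$. For large $R$ the last term is therefore absorbed, and $\dot H\le-c'\varepsilon^2$.

As $\Delta^N$ is bounded, the two cases give such a bound for all $x>0$. Every solution is eventually positive by Lemma 1, and Lemma 3 completes the proof. ∎
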